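\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}[theorem]{\textbf{Proposition}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathsf{N}}
\newcommand{\Dmin}{D_1^{\min}}
\newcommand{\Dmax}{D_1^{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Distortion Region for Broadcasting a Bivariate Gaussian Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Tian, Diggavi and Shamai that determines
the achievable distortions when each receiver of a bandwidth-matched Gaussian broadcast channel
wants one component of a bivariate Gaussian source. We show that the broadcast region is the
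point-to-point region of the stronger channel, with an affine map applied to one coordinate. The
outer and inner bounds are both obtained directly in this form. The former needs no auxiliary
source, and the latter needs one codebook and no binning. The same argument shows that Gaussian
sources and noises are the worst among those with given second moments.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A single Gaussian source is broadcast optimally over a bandwidth-matched Gaussian channel by
sending it uncoded \cite{Goblick}. The problem is harder when the two receivers want different
components of a correlated pair. Bross, Lapidoth and Tinguely \cite{BLT} proved that uncoded
transmission is optimal below a signal-to-noise threshold. Tian, Diggavi and Shamai \cite{TDS}
settled the remaining cases with a hybrid digital-analog scheme, and thereby found the whole
distortion region.

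The proof in \cite{TDS} treats two regimes separately. In one it invokes the converse of
\cite{BLT}, which involves an optimization over several parameters. In the other it tunes a
codeword, decoded by both receivers, until a lengthy distortion formula meets the genie-aided bound
of \cite{BLT,SV}. The simplest later proof that we know, and the closest to ours, is that of Song,
Chen and Tian \cite{SCT}, which also covers a vector source at the stronger receiver. Their
converse introduces remote Gaussian sources, and their scheme combines Wyner--Ziv coding with dirty
paper coding. The two are matched through the solution and the Lagrange multipliers of a
determinant maximization. Khezeli and Chen \cite{KC} rederived the converse from a source-channel
separation theorem for a system with side information.

In this work we prove the full theorem of \cite{TDS} without remote sources, multipliers or
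binning. Two steps make this possible. In the converse, we shrink the error covariance matrix of
the stronger receiver along one direction, which turns an arbitrary code into a point of the inner
bound. In the direct part, we start from the desired channel \emph{output} and split the channel
noise off from it, after which the condition for decoding a single codebook is the chain rule. The
two regimes appear only at the end, when a quadratic is minimized over an interval. Beyond basic
properties of entropy and the law of large numbers, the only result we quote is the conditional
entropy power inequality, which \cite{BLT} and \cite{SCT} also use. Borrowed ideas are credited
where they occur.

\section{Problem Definition}
\label{sec:definition}

The source pairs $(S_1(i),S_2(i))$ are i.i.d.\ zero-mean Gaussian with covariance matrix
$\sigma^2\Sigma$, where
\begin{align}
\Sigma=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0\le\rho<1 .
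\end{align}
(For $\rho=1$ there is only one source, and \cite{Goblick} applies.) Receiver $k\in\{1,2\}$
observes $Y_k^n=X^n+Z_k^n$. The noise $Z_k^n$ is independent of the source and has i.i.d.\
$\mathcal N(0,N_k)$ entries, with $0<N_1\le N_2$. We write $|\cdot|$ for the Euclidean norm, and
logarithms are natural.

\begin{definition}
A code of length $n$ and power $P>0$ consists of an encoder $X^n=f(S_1^n,S_2^n)\in\mathbb R^n$ with
$\frac1n\E|X^n|^2\le P$ and two decoders $\hat S_k^n=g_k(Y_k^n)$. Its distortions are
$d_k=\frac1n\E|S_k^n-\hat S_k^n|^2$.
\end{definition}

\begin{definition}
The region $\mathcal D$ consists of the pairs $(D_1,D_2)$ such that, for each $\epsilon>0$ and all
large $n$, some code of length $n$ and power $P$ has $d_k\le D_k+\epsilon$ for $k=1,2$.
\end{definition}

This region is closed, and it is described by the function
$D_2(D_1)=\min\{d:(D_1,d)\in\mathcal D\}$. We write $\mathcal D^*$ for the corresponding region
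when the i.i.d.\ source and noises have the same second moments as above but arbitrary zero-mean
distributions.

\section{Main Result}
\label{sec:main}

To state the result, let
\begin{align}
\Dmin&=\sigma^2\frac{N_1}{P+N_1},\qquad\qquad \Dmax=\sigma^2\frac{(1-\rho^2)P+N_1}{P+N_1},\\
D_2^u(D_1)&=\frac{\sigma^2N_2}{P+N_2}+\frac{P+N_1}{P+N_2}
 \Big(\sqrt{(1-\rho^2)(\sigma^2-D_1)}-\rho\sqrt{D_1-\Dmin}\Big)^2,\label{eq:Du}\\
D_2^h(D_1)&=\frac{\sigma^2}{P+N_2}\Big[\frac{N_1(1-\rho^2)\sigma^2}{D_1}+N_2-N_1\Big],\\
D_1^{\pm}&=\sigma^2\frac{(P+2N_1)(1-\rho^2)\pm\sqrt{(P^2-(P+2N_1)^2\rho^2)(1-\rho^2)}}{2(P+N_1)} .
\end{align}

\begin{theorem}[Theorem 1 of \cite{TDS}]
\label{thm:main}
No pair with $D_1<\Dmin$ is achievable. For $D_1>\Dmax$ we have $D_2(D_1)=\sigma^2N_2/(P+N_2)$.
For $\Dmin\le D_1\le\Dmax$,
\begin{align}
D_2(D_1)=\begin{cases}
D_2^h(D_1)&\text{if } P>\frac{2\rho N_1}{1-\rho}\text{ and } D_1\in[D_1^-,D_1^+],\\
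D_2^u(D_1)&\text{otherwise.}
\end{cases}
\end{align}
When $P>\frac{2\rho N_1}{1-\rho}$, the interval $[D_1^-,D_1^+]$ lies inside $[\Dmin,\Dmax]$.
\end{theorem}

\noindent\textit{Remark:} Taking the factor $(1-\rho^2)P\sigma^2/(P+N_1)$ out of the square in
\eqref{eq:Du} gives the expression for $D_2^u$ printed in \cite{TDS}.

The second theorem of that paper will follow with no further work.

\begin{theorem}[Theorem 2 of \cite{TDS}]
\label{thm:worst}
$\mathcal D\subseteq\mathcal D^*$.
\end{theorem}

\section{Proof of the Main Result}
\label{sec:proof}

We rescale the source so that $\sigma^2=1$, and put $\delta=1-\rho^2=\det\Sigma$ and
$\mu=\delta\Dmin=\delta N_1/(P+N_1)$. Define a set of symmetric $2\times2$ matrices and an
increasing affine map by
\begin{align}
\mathcal K&=\{\Theta:\ 0\preceq\Theta\preceq\Sigma,\ \det\Theta\ge\mu\},\\
L(y)&=\frac{(P+N_1)y+N_2-N_1}{P+N_2}=1-\frac{P+N_1}{P+N_2}(1-y).
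\end{align}
The set $\mathcal K$ is compact, and it is convex because $\log\det$ is concave. The first two
subsections prove the two inclusions in
\begin{align}
\mathcal D=\{(D_1,D_2):\ D_1\ge\Theta_{11}\text{ and }D_2\ge L(\Theta_{22})
\text{ for some }\Theta\in\mathcal K\},
\label{eq:region}
\end{align}
and the third evaluates this set. When $N_2=N_1$ the map $L$ is the identity, and \eqref{eq:region}
is the distortion region of the bivariate source at rate $\frac12\log(1+P/N_1)$ \cite{XL,LT}. We do
not use this fact.

\subsection{Preliminaries and the Outer Bound}

For a random vector $A\in\mathbb R^n$, let $\EP(A|B)=\frac1{2\pi e}\exp(\frac2n h(A|B))$ be its
conditional entropy power. We need three standard facts \cite[Sec.~2.2]{EGK}:
\begin{align}
\EP(A|B)&\le\tfrac1n\E|A-g(B)|^2\quad\text{for every function }g,\label{eq:maxent}\\
\EP(A|C)\,\EP(B|A,C)&=\EP(B|C)\,\EP(A|B,C),\label{eq:chain}\\
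\EP(A+Z|B)&\ge\EP(A|B)+N .\label{eq:epi}
\end{align}
These are the maximum entropy bound, the chain rule and the conditional entropy power inequality.
In the last one, $Z$ has i.i.d.\ $\mathcal N(0,N)$ entries and is independent of $(A,B)$. All the
entropies to which we apply them are finite, since the source and noises are nondegenerate Gaussian
and the input has finite power.

\begin{prop}
\label{prop:outer}
If $(D_1,D_2)\in\mathcal D$, then some $\Theta\in\mathcal K$ satisfies $\Theta_{11}\le D_1$ and
$L(\Theta_{22})\le D_2$.
\end{prop}

\begin{IEEEproof}
Since $\mathcal K$ is compact, it suffices to prove this for the distortions $(d_1,d_2)$ of a
single code. They do not depend on the joint law of the two noises, so we may take $Y_2^n$ to be
$Y_1^n$ plus independent Gaussian noise of variance $N_2-N_1$.

Let $E_k=S_k^n-\E[S_k^n|Y_1^n]$ and $\Omega_{jk}=\frac1n\E\langle E_j,E_k\rangle$. Conditional
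expectation minimizes the mean squared error of every linear combination of $S_1^n$ and $S_2^n$, so
$0\preceq\Omega\preceq\Sigma$ and $\Omega_{11}\le d_1$. Choose $b$ with $\Omega_{12}=b\Omega_{22}$,
and set $\Delta=\frac1n\E|E_1-bE_2|^2$. Then
\begin{align}
\Omega=\begin{pmatrix}\Delta&0\\0&0\end{pmatrix}
+\Omega_{22}\begin{pmatrix}b^2&b\\b&1\end{pmatrix}.
\label{eq:split}
\end{align}

Define $q>0$ by $(P+N_1)q=\EP(Y_1^n|S_2^n)$. Since $\EP(S_2^n)=1$, \eqref{eq:chain} and
\eqref{eq:maxent} give
\begin{align}
\EP(Y_k^n|S_2^n)=\EP(Y_k^n)\,\EP(S_2^n|Y_k^n)\le(P+N_k)\,\EP(S_2^n|Y_k^n),\qquad k=1,2.
\label{eq:both}
\end{align}
For $k=1$ this yields $q\le\Omega_{22}$, by \eqref{eq:maxent}. For $k=2$, together with
\eqref{eq:epi}, it yields
\begin{align}
(P+N_1)q+N_2-N_1\le\EP(Y_2^n|S_2^n)\le(P+N_2)d_2,
\label{eq:weak}
\end{align}
that is, $L(q)\le d_2$. Moreover, $E_1-bE_2$ equals $S_1^n$ minus a function of $(S_2^n,Y_1^n)$, so
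\begin{align}
\delta N_1=\EP(S_1^n|S_2^n)\,\EP(Y_1^n|S_1^n,S_2^n)
=\EP(Y_1^n|S_2^n)\,\EP(S_1^n|S_2^n,Y_1^n)\le(P+N_1)q\Delta,
\label{eq:strong}
\end{align}
that is, $q\Delta\ge\mu$.

Now let $\Theta$ be the right side of \eqref{eq:split} with the coefficient $\Omega_{22}$ lowered
to $q$. Then $0\preceq\Theta\preceq\Omega\preceq\Sigma$ and $\det\Theta=q\Delta\ge\mu$, so
$\Theta\in\mathcal K$. Also $\Theta_{11}\le\Omega_{11}\le d_1$ and $L(\Theta_{22})=L(q)\le d_2$.
\end{IEEEproof}

Inequalities \eqref{eq:weak} and \eqref{eq:strong} are the genie-aided argument of \cite{BLT},
which uses the entropy power inequality as Bergmans \cite{Bergmans} did. The matrix $\Omega$ also
appears in \cite{SCT}. What we add is the passage from $\Omega$ to $\Theta$, which makes this one
argument tight in both regimes.

\subsection{A Hybrid Coding Scheme}

We first construct single-letter variables. As in \cite{SCT}, the output at the stronger receiver
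is made to imitate one component of a Gaussian test channel, and the weaker receiver merely scales
its observation. Our choice of $\lambda$ below allows one codeword to replace the Wyner--Ziv and
dirty paper codes used there. Single-codebook schemes of this kind appear in \cite{WNC}, and the
condition $I(S;U)<I(U;Y)$ is that of hybrid coding, proved for finite alphabets in \cite{MLK}.

\begin{lemma}
\label{lem:letter}
Let $0\prec\Theta\prec\Sigma$ and $p>0$ satisfy $\det\Theta>\delta N_1/(p+N_1)$. There are a
nondegenerate zero-mean Gaussian vector $(S,U,Y)$ with $S=(S_1,S_2)\sim\mathcal N(0,\Sigma)$ and
$U,Y$ scalar, a linear function $X$ of $(S,U)$, and a constant $\lambda$, such that
\begin{itemize}
\item[(a)] $\E X^2=p$, and $Y-X\sim\mathcal N(0,N_1)$ is independent of $(S,U)$;
\item[(b)] $I(S;U)<I(U;Y)$;
\item[(c)] $\E(S_1-U-\lambda Y)^2=\Theta_{11}$ and $(\E S_2X)^2=(p+N_1)(1-\Theta_{22})$.
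\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $S=T+W$, where $T\sim\mathcal N(0,\Sigma-\Theta)$ and $W\sim\mathcal N(0,\Theta)$ are
independent. Set
\begin{align}
Y=\gamma T_2,\qquad U=T_1-\lambda Y,\qquad \gamma^2=\frac{p+N_1}{1-\Theta_{22}} .
\end{align}
Then $\Var Y=p+N_1$, and $(U,Y)$ is an invertible linear function of $T$ for every $\lambda$. Hence
\begin{align}
I(S;Y)\le I(S;U,Y)=\frac12\log\frac{\delta}{\det\Theta}<\frac12\log\frac{p+N_1}{N_1},
\label{eq:slack}
\end{align}
which shows that $\Var(Y|S)>N_1$. The quantity
\begin{align}
\Var(Y|S,U)=\frac{\det\Cov\big((T_1,Y)\,\big|\,S\big)}{\Var(T_1-\lambda Y|S)}
\end{align}
is continuous in $\lambda$. It equals $\Var(Y|S)$ at the $\lambda$ that makes $U$ and $Y$
uncorrelated given $S$, and it tends to $0$ as $\lambda\to\infty$. We can therefore fix $\lambda$
with $\Var(Y|S,U)=N_1$.

Now $X=\E[Y|S,U]$ satisfies (a). The right side of \eqref{eq:slack} is $I(S,U;Y)$, so
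$I(S;U,Y)<I(S,U;Y)$, and subtracting $I(S;Y|U)$ from both sides gives (b). Finally,
$S_1-U-\lambda Y=W_1$ and $\E S_2X=\E S_2Y=\gamma(1-\Theta_{22})$, which gives (c).
\end{IEEEproof}

\begin{prop}
\label{prop:inner}
For every $\Theta\in\mathcal K$, the pair $(\Theta_{11},L(\Theta_{22}))$ lies in $\mathcal D$, and
also in $\mathcal D^*$.
\end{prop}

\begin{IEEEproof}
We treat $\mathcal D^*$, of which $\mathcal D$ is a special case. The region is closed, so we may
assume $0\prec\Theta\prec\Sigma$ and $\det\Theta>\mu$. Indeed, by concavity of $\log\det$, this can
be arranged by moving $\Theta$ slightly toward $t\Sigma$, where $0<t<1$ and $t^2\delta>\mu$.

Apply Lemma~\ref{lem:letter} with $p<P$ close to $P$. Fix $R$ with $I(S;U)<R<I(U;Y)$, and put
$\beta=\E[S_2X]/(p+N_2)$. For noise $Z_2$ of variance $N_2$ independent of $(S,U)$, part (c) gives
\begin{align}
\E\big(S_2-\beta(X+Z_2)\big)^2=1-\frac{p+N_1}{p+N_2}(1-\Theta_{22}),
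\label{eq:linear}
\end{align}
which tends to $L(\Theta_{22})$ as $p\to P$.

Call a tuple of $n$-sequences \emph{$\epsilon$-typical} if all their inner products and squared
norms, divided by $n$, are within $\epsilon$ of the covariances of the corresponding single-letter
variables. Below, $\epsilon>0$ is small, and the constants in $O(\cdot)$ depend on neither
$\epsilon$ nor $n$. By (a), there is a constant $K$ such that $(u^n,x^n+z_1^n)$ is
$K\epsilon$-typical for $(U,Y)$ whenever $(s^n,u^n,z_1^n)$ is $\epsilon$-typical. Here $x^n$ is the
linear function $X$ applied letter by letter to $(s^n,u^n)$. The scheme is as follows.
\begin{itemize}
\item Codebook: draw $\lceil e^{nR}\rceil$ independent words $U^n(j)$, each with i.i.d.\ entries
distributed as $U$.
\item Encoder: select the first $j$ for which $(S^n,U^n(j))$ is $\epsilon$-typical, and send the
corresponding $x^n$. If there is no such $j$, send $0$. The power is always at most
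$p+O(\epsilon)\le P$.
\item Receiver 1: if exactly one $j$ makes $(U^n(j),Y_1^n)$ $K\epsilon$-typical, output
$U^n(j)+\lambda Y_1^n$. Otherwise output $0$.
\item Receiver 2: output $\beta Y_2^n$.
\end{itemize}
Let $\phi$ denote the $n$-fold products of the Gaussian densities in Lemma~\ref{lem:letter}. Their
logarithms are affine in the inner products. Hence, on $\epsilon$-typical and $K\epsilon$-typical
pairs respectively,
\begin{align}
\frac{\phi(u^n|s^n)}{\phi(u^n)}=e^{n(I(S;U)+O(\epsilon))},\qquad
\frac{\phi(u^n|y^n)}{\phi(u^n)}=e^{n(I(U;Y)+O(\epsilon))}.
\label{eq:ratio}
\end{align}
We show that each of three error events has vanishing probability as $n\to\infty$.

\emph{1) No word is selected.} Let $\pi(s^n)$ be the probability that a word drawn from
$\phi(\cdot|s^n)$ is $\epsilon$-typical with $s^n$. The law of large numbers gives
$\E\pi(S^n)\to1$. By \eqref{eq:ratio}, each codeword is $\epsilon$-typical with $s^n$ with
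probability at least $\pi(s^n)e^{-n(I(S;U)+O(\epsilon))}$. The event thus has probability at most
\begin{align}
\Pr\{\pi(S^n)<\tfrac12\}+\exp\big(-\tfrac12e^{n(R-I(S;U)-O(\epsilon))}\big)\to0 .
\end{align}

\emph{2) A word $J$ is selected, but $(S^n,U^n(J),Z_k^n)$ is not $\epsilon$-typical for some $k$.}
The noise is independent of $S_1^n$, $S_2^n$ and $U^n(J)$, whose squared norms are $O(n)$. Its
normalized inner products with them therefore have mean $0$ and variance $O(1/n)$. Also
$\frac1n|Z_k^n|^2\to N_k$ in probability. So this event has vanishing probability.

\emph{3) Some unselected word is $K\epsilon$-typical with $Y_1^n$.} The difficulty, noted in
\cite{LT,MLK}, is that $Y_1^n$ depends on the whole codebook. We use a leave-one-out argument. Let
$Y^n_{(j)}$ be the output that the same source and noise would produce at receiver 1 if word $j$
were deleted from the codebook. It is independent of $U^n(j)$, and it equals $Y_1^n$ whenever $j$
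is not selected. By \eqref{eq:ratio}, $U^n(j)$ is $K\epsilon$-typical with any fixed $y^n$ with
probability at most $e^{-n(I(U;Y)-O(\epsilon))}$. The event thus has probability at most
\begin{align}
\sum_j\Pr\{(U^n(j),Y^n_{(j)})\text{ is $K\epsilon$-typical}\}
\le\lceil e^{nR}\rceil e^{-n(I(U;Y)-O(\epsilon))}\to0 .
\end{align}

For each $n$, fix a codebook whose total error probability is at most the average. When no error
occurs, receiver 1 finds $J$, and the two squared errors per letter are within $O(\epsilon)$ of
$\Theta_{11}$ and \eqref{eq:linear}. In all cases $|X^n|^2$ and $|\hat S_1^n|^2$ are $O(n)$, so
both squared errors per letter are at most a constant times
$1+\frac1n(|S_1^n|^2+|S_2^n|^2+|Z_2^n|^2)$. This quantity converges in $L^1$ to a constant, so the
error events contribute $o(1)$ to the distortions. Letting $\epsilon\to0$ and then $p\to P$
finishes the proof.
\end{IEEEproof}

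\subsection{Evaluating the Common Bound}

Propositions~\ref{prop:outer} and~\ref{prop:inner} establish \eqref{eq:region}. It remains to
compute $\psi(x)=\min\{\Theta_{22}:\Theta\in\mathcal K,\ \Theta_{11}=x\}$. This is the calculation
behind the bivariate rate-distortion function \cite{XL,LT}, and we give it in full.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
A symmetric matrix with diagonal $(x,y)$ and off-diagonal entry $c$ belongs to $\mathcal K$ if and
only if
\begin{align}
0<x\le1,\qquad \frac{\mu+c^2}{x}\le y\le1,\qquad(\rho-c)^2\le(1-x)(1-y).
\label{eq:member}
\end{align}
Lowering $y$ to $(\mu+c^2)/x$ preserves these conditions. For this $y$, multiplying the last
condition by $x$ and completing the square in $c$ turns it into
\begin{align}
(c-\rho x)^2\le\delta(1-x)(x-\Dmin).
\label{eq:interval}
\end{align}
The condition $y\le1$ is then automatic. For $x<1$ it follows from the last condition in
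\eqref{eq:member}, and for $x=1$ we have $c=\rho$ and $y=\mu+\rho^2\le1$.

Thus $\Theta_{11}$ ranges over exactly $[\Dmin,1]$ on $\mathcal K$, and by symmetry so does
$\Theta_{22}$. In particular, $D_1<\Dmin$ is not achievable. Let $r$ be the square root of the
right side of \eqref{eq:interval}. The best $c$ is the point of $[\rho x-r,\rho x+r]$ nearest to
zero, so
\begin{align}
\psi(x)=\frac{\mu+\max\{0,\rho x-r\}^2}{x}.
\end{align}
If $\rho x\le r$, then $L(\psi(x))=L(\mu/x)=D_2^h(x)$. If $\rho x\ge r$, the identity
$\mu+r^2=\delta x(1-x+\Dmin)$ gives
\begin{align}
\psi(x)=\delta(1-x+\Dmin)+\rho^2x-2\rho r
=\Dmin+\Big(\sqrt{\delta(1-x)}-\rho\sqrt{x-\Dmin}\Big)^2,
\label{eq:psiu}
\end{align}
and so $L(\psi(x))=D_2^u(x)$.

Which case occurs is decided by the sign of $\rho^2x^2-r^2$, namely of the quadratic
\begin{align}
Q(x)=\rho^2x^2-\delta(1-x)(x-\Dmin)=(x-\mu)(x-\delta)+\rho^2\mu=x^2-(\delta+\mu)x+\mu .
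\end{align}
Here $\delta+\mu=\delta(P+2N_1)/(P+N_1)$, and the discriminant is
$\delta(P^2-\rho^2(P+2N_1)^2)/(P+N_1)^2$. If $P\le2\rho N_1/(1-\rho)$, then $Q\ge0$ everywhere.
Otherwise $Q\le0$ exactly on $[D_1^-,D_1^+]$. On that interval the first form of $Q$ forces
$x\ge\Dmin$, and the second forces $x\le\delta\le\Dmax$.

Finally, at $x=\Dmax$ we have $Q(x)\ge0$, because $\Dmax\ge\delta$, and the square in
\eqref{eq:psiu} vanishes. So $\psi$ attains there its least possible value $\Dmin$. Since
$\mathcal K$ is convex, $\psi$ is convex, and hence nonincreasing on $[\Dmin,\Dmax]$. By
\eqref{eq:region},
\begin{align}
D_2(D_1)=L\big(\psi(\min\{D_1,\Dmax\})\big)\qquad\text{for all }D_1\ge\Dmin .
\end{align}
As $L(\Dmin)=N_2/(P+N_2)$, every case of the theorem follows.
\end{IEEEproof}

\subsection{The Worst Case Property}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:worst}]
By Proposition~\ref{prop:outer}, each pair in $\mathcal D$ is coordinatewise at least
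$(\Theta_{11},L(\Theta_{22}))$ for some $\Theta\in\mathcal K$. By Proposition~\ref{prop:inner},
that point is in $\mathcal D^*$.
\end{IEEEproof}

The principle at work, that suitably used Gaussian codebooks depend only on second moments, is
familiar from \cite{Lap96,Lap97}.

\section{Concluding Remarks}
\label{sec:conclusion}

We have obtained the theorem of Tian, Diggavi and Shamai from the single identity
\eqref{eq:region}, in which the weaker channel enters only through the affine map $L$. This
explains why $N_2$ is absent from the threshold on $P$ and from the breakpoints $D_1^\pm$: they are
properties of $\mathcal K$, which depends only on the source and the stronger channel. The boundary
follows $D_2^h$ when the optimal matrix in $\mathcal K$ is diagonal, and $D_2^u$ when its
off-diagonal entry is held at the endpoint $\rho x-r$ by the constraint $\Theta\preceq\Sigma$.

\end{document}
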